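\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\O{\Omega}
\def\e{\varepsilon}
\def\vp{\varphi}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Persistence versus extinction under a climate change\\ in arbitrary cylindrical environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the forced traveling fronts of
\[
u_t-\Delta u=f(x_1-ct,y,u),\qquad t>0,\ (x_1,y)\in\R\times\omega,
\]
where $\omega$ is bounded, the boundary condition is of Neumann type and $f$ is of Fisher-KPP type. When both ends of the cylinder are globally unfavorable, Vo proved that a front exists if and only if $c<c^*$, and that it is unique. We make no assumption on the environment at infinity. We prove that the fronts are totally ordered and that the speeds admitting a front form an interval. For logistic-type reactions the speeds of non-uniqueness form an interval $c_\infty<c<c^\sharp$, up to its endpoints. At every speed $c>c_\infty$ an integral test on one solution of the linearized equation decides uniqueness, and all fronts are parametrized by their behavior at $+\infty$. An example shows that the test is false at $c=c_\infty$. The main tool is an inequality between positive solutions of linear equations with different drifts.
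\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction and definitions}

Berestycki, Diekmann, Nagelkerke and Zegeling \cite{BDNZ} described a species whose habitat is displaced at a constant speed $c\ge0$ by a reaction-diffusion equation with a shifting reaction term. In a cylinder $\O=\R\times\omega$ the model reads
\begin{equation}\label{par}
u_t-\Delta u=f(x_1-ct,y,u)\ \text{ in }\O,\qquad \partial_\nu u=0\ \text{ on }\partial\O .
\end{equation}
The populations that keep pace with the climate are the \emph{traveling fronts} $u=U(x_1-ct,y)$, that is, the solutions of
\begin{equation}\label{front}
\Delta U+c\,\partial_1U+f(x,U)=0\ \text{ in }\O,\qquad \partial_\nu U=0\ \text{ on }\partial\O,\qquad U>0,\quad U\text{ bounded}.
\end{equation}
For KPP reactions with $f_s(x,0)$ uniformly negative near infinity, Berestycki and Rossi \cite{BR1,BR2} proved that a front exists exactly when $c$ is below a spectral threshold $c^*$, and that it is unique. Vo \cite[Theorem 1.3]{Vo} reached the same conclusion in mixed environments, under the condition
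\begin{equation}\label{vo}
\lambda_\mu>0,\qquad\text{where }\ \mu(y)=\limsup_{|x_1|\to\infty}f_s(x_1,y,0)
\end{equation}
and $\lambda_\mu$ denotes the principal Neumann eigenvalue of $-\Delta_y-\mu$ in $\omega$.

Without \eqref{vo} this conclusion may fail. On the line, for reactions with a KPP limit at $-\infty$, Berestycki and Fang \cite{BF} showed that the fronts are ordered, that there are none, one or a continuum, and that a minimal front exists exactly when $c<c^*$. They determined the multiplicity when $f_s(\cdot,0)$ has a nonzero limit at $+\infty$. Tang, Wu and Wu \cite{TWW} treated $f=s(a(x)-s)$ with $a>0$ eventually decreasing to zero, and found an integral test together with the decay of every front. For a positive limit, the tails at the critical speed are studied in \cite{TWW2}. In cylinders, Hamel \cite{H} and Bouhours and Giletti \cite{BG} considered reactions that are monotone in $x_1$ or close to homogeneous. For general coefficients in $\R^N$, the sign of a second generalized eigenvalue decides existence when it is not zero \cite{BHR}, but it does not count the solutions. Without drift, no condition at infinity is needed in low dimensions; see Rossi and Tough \cite{RT}.

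The purpose of this paper is to remove \eqref{vo} and to put nothing in its place. The growth rate may be any bounded measurable function on $\O$. Thus there is no limiting equation, no monotonicity in $x_1$ for a sliding argument, and no ordinary differential equation.

We now fix the notation. The section $\omega\subset\R^{N-1}$ is bounded, smooth and connected, and $x=(x_1,y)$. We write
\[
\O_{s,t}=(s,t)\times\omega,\qquad \Sigma_t=\{t\}\times\overline\omega,\qquad \bar u(t)=\max_{\Sigma_t}u,\qquad L_{c,q}=\Delta+c\,\partial_1+q(x).
\]
Potentials $q$ are always bounded, and the Neumann condition on the lateral boundary is always understood. ``Near $+\infty$'' means in some $\O_{R,\infty}$. Limits of functions on $\O$ are taken as $x_1\to+\infty$, uniformly in $y$, and $u\asymp v$ means that $u/v$ lies between two positive constants near $+\infty$. For $-\infty\le R<\infty$ we set
\[
\lambda(q,R)=\inf\Big\{\int|\nabla w|^2-qw^2:\ w\in C_c^1\big((R,\infty)\times\overline\omega\big),\ \int w^2=1\Big\},\qquad
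\lambda_\infty(q)=\lim_{R\to\infty}\lambda(q,R).
\]
The standard facts (A1)--(A3) that we use are stated in the Appendix.

\subsection{Hypotheses and main results}

\subsubsection{The cylindrical environment}

The function $f(x,s)$ is measurable in $x$, locally Lipschitz in $s\ge0$ uniformly in $x$, and $f(x,0)=0$. We put $g(x,s)=f(x,s)/s$ and suppose that $g(x,s)$ tends to $g(x,0):=a(x):=f_s(x,0)$ as $s\to0$, uniformly in $x$. Throughout the paper we assume:
\begin{itemize}
\item[(H1)] there is $S>0$ such that $f(x,s)\le0$ for all $s\ge S$ and $x\in\O$;
\item[(H2)] $g(x,\cdot)$ is nonincreasing, and strictly decreasing for $x$ in a set $D$ of positive measure.
\end{itemize}
These are the hypotheses of \cite{Vo} without \eqref{vo}. Some statements also use one of the following, and say so:
\begin{itemize}
\item[(H3)] $\inf_{x\in\O}\,[g(x,s_1)-g(x,s_2)]>0$ whenever $0<s_1<s_2$;
\item[(H4)] there is $p>0$ such that, for every $M$, the quotient $\dfrac{g(x,s_1)-g(x,s_2)}{s_2^p-s_1^p}$ lies between two positive constants for $x\in\O$ and $0\le s_1<s_2\le M$.
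\end{itemize}
Condition (H4) implies (H3). It holds for $f=a(x)s-b(x)s^{1+p}$ if $b$ lies between two positive constants. Neither condition restricts $a$.

\begin{definition}
Let $\lambda_0=\lambda(a,-\infty)$ and $\lambda_\infty=\lambda_\infty(a)$. The critical speeds are
\[
c^*=2\sqrt{(-\lambda_0)^+},\qquad c_\infty=2\sqrt{(-\lambda_\infty)^+}\le c^* .
\]
\end{definition}

By (A2), $\lambda_0$ is the generalized principal eigenvalue used in \cite{Vo}. The speed $c_\infty$ depends only on the right end of the cylinder.

\subsubsection{The existence and uniqueness of traveling fronts}

The first result extends the structure found on the line in \cite{BF}.

\begin{theorem}\label{T1}
Let $c\ge0$ and $x^0\in\overline\O$. Distinct fronts of speed $c$ are strictly ordered, and their values at $x^0$ form an interval. If $c<c^*$, there is a minimal front. If $c\ge c^*$, the interval is either empty or has infimum $0$.
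\end{theorem}

So there are no fronts, one front, or a continuum of fronts. Our main theorem says how these cases are distributed.

\begin{theorem}\label{T2}
There is $c^\sharp\in[c_\infty,+\infty]$ with the following properties.
\begin{itemize}
\item[(i)] If $c=0$ or $c>c^\sharp$, a front exists if and only if $c<c^*$, and it is unique.
\item[(ii)] If $c_\infty<c<c^\sharp$, there is a continuum of fronts.
\item[(iii)] If $c<c_\infty$, a front exists. It is unique under {\rm(H3)}.
\item[(iv)] The speeds $c>0$ that admit a front form an interval with endpoints $0$ and $\max\{c^*,c^\sharp\}$.
\item[(v)] If $\lambda_\infty>0$, then $c^\sharp=0$.
\end{itemize}
\end{theorem}

Condition \eqref{vo} gives $\lambda_\infty\ge\lambda_\mu>0$, because $\sup_{x_1>R}a(x_1,y)$ decreases boundedly to a function not larger than $\mu$. Hence (i) and (v) contain \cite[Theorem 1.3]{Vo}. No condition at $-\infty$ is ever needed. The case $c=0$ is the analogue for cylinders of a known two-dimensional result (see \cite{RT}), and is included for completeness.

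The speed $c^\sharp$ can be computed from the linearized equation. We call a function that is positive near $+\infty$ \emph{fast} if its product with $e^{cx_1/2}$ is bounded near $+\infty$, and \emph{slow} otherwise. For $c>c_\infty$ we shall see that the equation
\[
\Delta\vp+c\,\partial_1\vp+a(x)\vp=0\quad\text{near }+\infty
\]
has a slow solution $\vp_c$, and that the ratio of any two slow solutions has a finite positive limit.

\begin{theorem}\label{T3}
Let $c>c_\infty$.
\begin{itemize}
\item[(i)] A fast front exists if and only if $c<c^*$, and it is unique. If a slow front exists, there is a continuum of fronts.
\item[(ii)] Slow fronts exist if $\vp_c$ decays exponentially. There are none if $\vp_c$ is unbounded.
\item[(iii)] Assume {\rm(H4)}. Slow fronts exist if and only if
\begin{equation}\label{test}
\int_{\O_{R,\infty}}\vp_c^{\,p}<\infty\qquad\text{for large }R.
\end{equation}
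In that case $U\mapsto k(U)=\lim U/\vp_c$ is an increasing bijection from the set of slow fronts onto $(0,+\infty]$. If $U_k$ denotes the front with limit $k$, the maximal front satisfies
\begin{equation}\label{max}
U_\infty\asymp\vp_c\,\Big(\int_{\O_{x_1,\infty}}\vp_c^{\,p}\Big)^{-1/p}.
\end{equation}
\end{itemize}
\end{theorem}

Under (H4), the conclusion of \cite[Theorem 1.3]{Vo} therefore holds at a speed $c\neq c_\infty$ \emph{if and only if} either $c<c_\infty$ or the integral in \eqref{test} diverges. Also, $c^\sharp$ is the supremum of $c_\infty$ and of the speeds satisfying \eqref{test}. The test and the profile \eqref{max} were found in \cite{TWW} for the one-dimensional environments described above.

The single speed $c=c_\infty>0$ is not covered by this criterion, and Proposition \ref{P3} shows that the criterion is false there. Theorem \ref{T5} settles this speed when $a$ has a limit as $x_1\to+\infty$. For a general $a$, Theorems \ref{T1} and \ref{T2}(iv) still apply at $c_\infty$, but we have no explicit test.

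The intervals in Theorem \ref{T2} come from Proposition \ref{key}, a special case of which is
\[
\vp_{c'}^{\,c'}\le C\,\vp_c^{\,c}\quad\text{near }+\infty,\qquad c_\infty<c'<c .
\]
Its proof uses the product of a solution and an adjoint solution as a weight, together with the associated divergence-free field. Liu and Lou \cite{LL} used this device for principal eigenvalues in bounded domains. Pairs of the same kind appear in the variational formulas of Schroeder \cite{S} and Rue\ss\ \cite{R} for the decay of Green functions.

\subsubsection{Long time dynamics}

Let $U_0$ be the minimal front if $c<c^*$, and $U_0=0$ otherwise.

\begin{theorem}\label{T4}
Let $u$ solve \eqref{par} with bounded initial datum $u_0\ge0$, $u_0\not\equiv0$, and put $\tilde u(t,x)=u(t,x_1+ct,y)$. The following limits hold as $t\to\infty$, locally uniformly in $\overline\O$.
\begin{itemize}
\item[(i)] If there is no continuum of fronts of speed $c$, then $\tilde u\to U_0$.
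\item[(ii)] If $c>c_\infty$ and $u_0$ vanishes near $+\infty$, then $\tilde u\to U_0$.
\item[(iii)] If $c>c_\infty$, {\rm(H4)} and \eqref{test} hold, and $u_0/\vp_c\to k\in[0,+\infty]$, then $\tilde u\to U_k$.
\end{itemize}
\end{theorem}

\textbf{Organization of the paper.} Section 2 proves Theorems \ref{T1}--\ref{T4}. Section 3 treats environments with a limit, including a conjecture of \cite{Vo}, and then the speed $c_\infty$. The Appendix collects the classical tools.

\section{The cylindrical environment with no condition at infinity}

\subsection{An illustration}

Let $f=a(x)s-s^2$, where $a=\mu(y)+\beta(y)/x_1$ for large $x_1$ and $\lambda_\mu=0$. Let $\phi$ be the principal eigenfunction on $\omega$, with $\int_\omega\phi^2=1$. Theorem \ref{T5} below gives $c_\infty=0$ and $c^\sharp=(\int_\omega\beta\phi^2)^+$. If the rest of the habitat is poor, then $c^\sharp$ can exceed $c^*$. For $c^*<c<c^\sharp$, a population with bounded support is then lost in the moving frame, while a population with a long enough tail ahead of the climate converges to one of a continuum of fronts.

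Hypothesis (H3) cannot be dropped from Theorem \ref{T2}(iii). Take $f=s(1-s)$ for $x_1<0$ and $f=s(1-s)^+$ for $x_1\ge0$, so that $c_\infty=2$. For any $c>0$ and $K>1$, the function $\max\{1,K(1-e^{-cx_1})\}$ is a subsolution lying below the supersolution $K$. Hence there is a front with limit $K$, for every $K>1$.

\subsection{The existence and uniqueness of the front}

\subsubsection{Comparison principles and proof of Theorem \ref{T1}}

Sub- and supersolutions refer to the equation in \eqref{front}. By (H2), $KV$ is a supersolution if $V$ is one and $K\ge1$. The first lemma uses the cutoff argument of \cite{BCN2}, with $\chi_n=\min\{1,(2-|x_1|/n)^+\}$.

\begin{lemma}\label{comp}
Let $T\in\R\cup\{+\infty\}$. Let $U\ge0$ be a subsolution and $V$ a supersolution in $\O_{-\infty,T}$, with $V>0$ on the closure. Suppose that $e^{cx_1/2}U$ is bounded and, if $T<\infty$, that $U\le V$ on $\Sigma_T$. Then $U\le V$.
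\end{lemma}

\begin{proof}
Put $\rho=e^{cx_1}$, $h=U/V$ and $w=(h-1)^+$. Test the inequality for $U$ with $\rho Vw\chi_n^2$, the one for $V$ with $\rho Uw\chi_n^2$, and subtract. This gives
\[
\int\rho V^2\nabla h\cdot\nabla(w\chi_n^2)+\int\rho\, G\chi_n^2\le0,\qquad G:=UV\big(g(x,V)-g(x,U)\big)w\ge0 .
\]
By Young's inequality and $Vw\le U$,
\[
\frac12\int\rho V^2\chi_n^2|\nabla w|^2+\int\rho\, G\chi_n^2\le2\int\rho\, U^2|\nabla\chi_n|^2\le\frac Cn .
\]
So $w$ is constant and $G=0$. If $T<\infty$, the constant is zero because $w=0$ on $\Sigma_T$. If $T=\infty$, a positive constant would give $G>0$ in $D$.
\end{proof}

\begin{lemma}\label{ratio}
Let $U_1,U_2>0$ solve $L_{c,q_i}U_i=0$ near $+\infty$, and let $h=U_1/U_2$ and $h_0\ge0$. Suppose that $q_1\le q_2$ where $h>h_0$. Then $\max\{h,h_0\}$ has a limit $M\in[h_0,+\infty]$. If $h_0<M<\infty$, then $\int_{\O_{t,t+1}}(q_2-q_1)\to0$ as $t\to\infty$.
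\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eqh}
\Delta h+b\cdot\nabla h=(q_2-q_1)h,\qquad b=ce_1+2\nabla\log U_2,
\end{equation}
and $b$ is bounded by (A1). By the maximum principle, $H(t)=\max\{\bar h(t),h_0\}$ satisfies $H(t)\le\max\{H(t_1),H(t_2)\}$ for $t_1<t<t_2$. Hence $H$ has a limit $M$. If $M=h_0$ we are done, and if $M=\infty$ we conclude by (A1).

Otherwise let $t_n\to\infty$ and translate by $t_ne_1$. Along a subsequence, the translates of $h$ converge in $C^1_{loc}(\overline\O)$ and weakly in $W^{2,r}_{loc}$ to some $h_*\le M$ that attains the value $M$. The translates of $b$ and $q_2-q_1$ converge weakly-$*$ to $b_*$ and $d$. Then $\Delta h_*+b_*\cdot\nabla h_*=dh_*$, with $d\ge0$ in $\{h_*>h_0\}$. The strong maximum principle and the Hopf lemma give $h_*\equiv M$, and so $d=0$. As $(t_n)$ was arbitrary, both claims follow.
\end{proof}

We shall use four barriers.
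\begin{itemize}
\item[(B1)] If $c<c^*$, the principal eigenvalue of $-L_{c,a}$ in $\O_{-n,n}$, with Dirichlet conditions at the two ends, is negative for large $n$. Let $\phi_*$ be a small principal eigenfunction, extended by zero. Then $\e\phi_*$ is a subsolution for $0<\e\le1$. By Lemma \ref{comp} it lies below every positive supersolution.
\item[(B2)] If $c\ge c^*$, then (A2) gives $\Phi>0$ with $L_{c,a}\Phi=0$ in $\O$. Every $\e\Phi$, $\e>0$, is a supersolution.
\item[(B3)] Let $W>0$ be bounded in $\O_{R,\infty}$ and vanish on $\Sigma_R$. If $L_{c,q}W=0$ with $q\le g(x,W)$, the extension of $W$ by zero is a subsolution. By (H1) and (A3) there is a front above it.
\item[(B4)] Let $Z>0$ solve $L_{c,a}Z=0$ in $\O_{R,\infty}$, with $Z>M\ge S$ on $\Sigma_R$. The function $[Z]_M$, equal to $M$ for $x_1\le R$ and to $\min\{M,Z\}$ for $x_1>R$, is a supersolution.
\end{itemize}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
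Let $U,V$ be fronts. Lemma \ref{ratio}, with $q_1=g(x,U)$, $q_2=g(x,V)$ and $h_0=1$, shows that $\max\{U/V,1\}$ has a limit $M$. If $M=1$, we apply Lemma \ref{comp} to $U$ and $(1+\e)V$ with $T$ large, and get $U\le V$. If $M>1$, the same lemma gives $V\le U$. By the strong maximum principle distinct fronts are strictly ordered. We have also shown that
\begin{equation}\label{sep}
V<U\quad\Longrightarrow\quad\lim U/V\in(1,+\infty].
\end{equation}

If $c<c^*$, there is a front between $\phi_*$ and $S$, and all fronts lie above $\phi_*$. A sequence of fronts whose values at $x^0$ decrease to the infimum converges to a front, which is minimal.

Now let $V<U$, where $U$ is a front, and either $V$ is a front, or $V=0$ and $c\ge c^*$. Let $V(x^0)<\sigma<U(x^0)$ and $n>x^0_1$. For $\tau\in[0,1]$, (A3) gives a solution $w_\tau$ in $\O_{-\infty,n}$ that lies between $V$ and $U$ and equals $(1-\tau)V+\tau U$ on $\Sigma_n$. It is unique by Lemma \ref{comp}; when $V=0$ and $\tau=0$, we compare with $\e\Phi$. Thus $w_0=V$ and $w_1=U$. Uniqueness and elliptic estimates show that $w_\tau(x^0)$ is continuous in $\tau$, so it equals $\sigma$ for some $\tau$. Letting $n\to\infty$ along a subsequence, we obtain a front with value $\sigma$ at $x^0$. This proves the remaining assertions.
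\end{proof}

\subsubsection{Behavior at infinity}

We call $(c,q)$ \emph{admissible} if $c>0$ and $\lambda_\infty(q)+c^2/4>0$. If $c>c_\infty$, every $(c,q)$ with $q\le a$ is admissible.

\begin{lemma}\label{lin}
Let $c>0$ and $\delta:=\lambda(q,R)+c^2/4>0$, with $R\in\R$.
\begin{itemize}
\item[(i)] $L_{c,q}\Psi=0$ has a positive solution in $\overline{\O_{R,\infty}}$ such that $\psi:=e^{cx_1/2}\Psi\to0$.
\item[(ii)] A positive solution in $\O_{R,\infty}$ that vanishes on $\Sigma_R$ is slow.
\item[(iii)] Let $U$ be a slow solution, positive in $\overline{\O_{R,\infty}}$, and $v=e^{cx_1/2}U$. Then
$j=\int_{\Sigma_t}(\psi\,\partial_1v-v\,\partial_1\psi)$
is a positive constant and $v\psi\asymp1$. In particular $v\to\infty$ and $\Psi/U\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiplication by $e^{cx_1/2}$ turns the equation into $\Delta v+(q-c^2/4)v=0$. On the functions of $H^1(\O_{R,\infty})$ that vanish on $\Sigma_R$,
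\[
\mathcal E(w):=\int|\nabla w|^2+\Big(\frac{c^2}4-q\Big)w^2\ge\delta\int w^2 .
\]
As $q$ is bounded, $\mathcal E$ is coercive on this space.

(i) The Lax--Milgram theorem gives a solution $\psi\in H^1$ with $\psi=1$ on $\Sigma_R$. Testing with $\psi^-$ shows that $\psi\ge0$, hence $\psi>0$. Since $\psi\in L^2$, (A1) gives $\psi\to0$.

(ii) If $v$ were a bounded solution vanishing on $\Sigma_R$, then $\delta\int v^2\chi_n^2\le\mathcal E(v\chi_n)=\int v^2|\nabla\chi_n|^2\to0$, and so $v=0$.

(iii) The ratio $r=v/\psi$ is unbounded, so $r\to\infty$ by Lemma \ref{ratio}. It solves $\dv(\psi^2\nabla r)=0$, and $j$ is the constant flux of $\psi^2\nabla r$. Let $K>K_0:=\bar r(R)$ and $\zeta=(\min\{r,K\}-K_0)^+$. This function vanishes on $\Sigma_R$ and equals $K-K_0$ near $+\infty$. Testing the equation of $\psi$ with $\psi\zeta^2$, and that of $r$ with $\zeta$, we find
\[
\delta\int\psi^2\zeta^2\le\mathcal E(\psi\zeta)=\int\psi^2|\nabla\zeta|^2=(K-K_0)\,j .
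\]
Thus $j>0$. For large $t$ choose $K=\inf_{\O_{t,t+1}}r\ge2K_0$. Then $\delta K\int_{\O_{t,t+1}}\psi^2\le2j$, and (A1) gives $v\psi=r\psi^2\le C$ in $\O_{t,t+1}$. Conversely, $j=\int_{\Sigma_t}v\psi\,\partial_1\log r\le C\min_{\Sigma_t}v\psi$, again by (A1).
\end{proof}

For $c>c_\infty$, the existence of $\vp_c$ follows from (A2) and (ii). The next inequality is the central estimate of the paper.

\begin{proposition}\label{key}
Let $(c,q)$ be admissible and let $U$ be a slow solution of $L_{c,q}U=0$ near $+\infty$. There is a function $m\asymp1$ with the following property. If $\theta\in[0,1]$ and $u>0$ solves $L_{\theta c,\tilde q}\,u=0$ near $+\infty$, then there are $C$ and $T$ such that
\begin{equation}\label{ineq}
\theta\log\frac{\bar u(t)}{\bar u(s)}\le\log\frac{\bar U(t)}{\bar U(s)}+\int_{\O_{s,t}}m\,(q-\tilde q)+C,\qquad T\le s\le t .
\end{equation}
\end{proposition}

\begin{proof}
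Take $v$ and $\psi$ from Lemma \ref{lin} with $R$ large, and rescale $\psi$ so that $j=1$. Set
\[
m=v\psi,\qquad J=\psi\nabla v-v\nabla\psi,\qquad P=\log u-\tfrac12\log m,\qquad Q=\log U-\tfrac12\log m .
\]
Then $m\asymp1$. The field $J$ is divergence-free, tangent to the lateral boundary, and has flux $1$ through each $\Sigma_t$. Moreover
\begin{equation}\label{rel}
m\,(2\nabla\log U+ce_1)=\nabla m+J,\qquad\text{that is,}\qquad cm\,e_1=J-2m\nabla Q .
\end{equation}
Subtracting the equations of $\log u$ and $\log U$, we see that $z=\log(u/U)=P-Q$ satisfies
\[
\Delta z+|\nabla z|^2+(2\nabla\log U+ce_1)\cdot\nabla z-(1-\theta)\,c\,\partial_1\log u=q-\tilde q .
\]
Multiply by $m$. By \eqref{rel}, the first three terms become $\dv(m\nabla z)+J\cdot\nabla z+m|\nabla z|^2$, and
\[
cm\,\partial_1\log u=J\cdot\nabla P-2m\nabla P\cdot\nabla Q+\tfrac c2\,\partial_1m .
\]
Collecting terms, we obtain
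\begin{equation}\label{id}
\dv F+m\big(|\nabla P|^2-2\theta\,\nabla P\cdot\nabla Q+|\nabla Q|^2\big)=m\,(q-\tilde q),
\end{equation}
where
\[
F=m\nabla z-\tfrac12(1-\theta)\,cm\,e_1+(\theta P-Q)J .
\]
The quadratic term in \eqref{id} is nonnegative because $0\le\theta\le1$, and $F\cdot\nu=0$ on the lateral boundary. By (A1) and $m\asymp1$, the fields $m\nabla z$ and $J=m\nabla\log(v/\psi)$ are bounded near $+\infty$, and $\theta P-Q=\theta\log\bar u(t)-\log\bar U(t)+O(1)$ on $\Sigma_t$. Since $J$ has flux $1$,
\[
\int_{\Sigma_t}F\cdot e_1=\theta\log\bar u(t)-\log\bar U(t)+O(1).
\]
Integrating \eqref{id} over $\O_{s,t}$ gives \eqref{ineq}.
\end{proof}

\begin{corollary}\label{cor}
Let $(c,q_2)$ be admissible and $q_1\le q_2$. Let $U_i$ be slow solutions of $L_{c,q_i}U_i=0$ near $+\infty$, and $H=\bar U_1/\bar U_2$. There are $C$ and $T$ such that
\begin{equation}\label{two}
\frac1C\int_{\O_{s,t}}(q_2-q_1)-C\le\log\frac{H(t)}{H(s)}\le C\int_{\O_{s,t}}(q_2-q_1)+C,\qquad T\le s\le t.
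\end{equation}
The ratio $U_1/U_2$ has a limit in $(0,+\infty]$. The limit is finite if and only if $q_2-q_1$ is integrable near $+\infty$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{key} with $\theta=1$, first to $(U,u)=(U_1,U_2)$ and then to $(U,u)=(U_2,U_1)$. The limit exists by Lemma \ref{ratio}, and \eqref{two} gives the rest.
\end{proof}

In particular, two choices of $\vp_c$ have a ratio with a finite positive limit. Also, for $c>c_\infty$, every slow front $U$ has a limit
\begin{equation}\label{k}
k(U)=\lim U/\vp_c\in(0,+\infty].
\end{equation}
From now on $\Psi$ denotes the solution in Lemma \ref{lin}(i) for the potential $q=a$.

\subsubsection{Proof of Theorem \ref{T2}}

\emph{Step 1: fast fronts.} Let $U$ be a fast front; for $c=0$ every front is fast. Then $e^{cx_1/2}U$ is bounded in $\O$, so $U$ lies below every positive supersolution by Lemma \ref{comp}. Hence there is at most one fast front, and by (B2) there is none if $c\ge c^*$. With Theorem \ref{T1}, this settles the case $c=0$.

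If $c_\infty<c<c^*$, a front between $\phi_*$ and $[K\Psi]_S$, with $K$ large, is fast. If $c>c_\infty$ and a slow front exists, then either $c\ge c^*$ or there are two fronts. In both cases Theorem \ref{T1} gives a continuum. This proves Theorem \ref{T3}(i).

Define $c^\sharp$ as the supremum of $c_\infty$ and of the speeds $c>c_\infty$ that admit a slow front. Then (i) holds.

\emph{Step 2: lowering the speed.} Let $U$ be a slow front of speed $c>c_\infty$. Let $0<c'<c$, with $c'>c_\infty$ or $c'\ge c^*$. We claim that there is a front of speed $c'$, and a slow one if $c'>c_\infty$.

Put $q=g(x,U)\le a$. Choose $R$ such that $\lambda(q,R)+c'^2/4\ge0$, with strict inequality if $c'>c_\infty$. By (A2) there is a solution $W>0$ of $L_{c',q}W=0$ in $\O_{R,\infty}$ that vanishes on $\Sigma_R$. Proposition \ref{key}, with $\theta=c'/c$ and $\tilde q=q$, and (A1) give
\[
W\le C\,U^{c/c'}\quad\text{near }+\infty .
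\]
Since $U$ is bounded and $c/c'>1$, we can rescale $W$ so that $W\le U$ in $\O_{R,\infty}$. Then $q\le g(x,W)$, and (B3) yields a front of speed $c'$ above $W$. If $c'>c_\infty$, then $W$ is slow for the speed $c'$ by Lemma \ref{lin}(ii), and so is this front.

The claim and Step 1 prove (ii). Fronts exist for all $c<c^*$, and every front of speed $c>c^*$ is slow. Hence the claim also proves (iv).

\emph{Step 3: uniqueness for $c<c_\infty$.} Existence holds because $c_\infty\le c^*$. Assume (H3). We first show, for any speed, that
\begin{equation}\label{dec}
\text{if $V<U$ are fronts, then $V\to0$.}
\end{equation}
Otherwise, along some $t_n\to\infty$, the translates $V(\cdot+t_ne_1)$ converge locally uniformly to a function $V_*$, which is positive by (A1). As $U$ is bounded, the limit $M>1$ in \eqref{sep} is finite, and the translates of $U$ converge to $MV_*$. Choose a closed ball in $\O_{0,1}$ and numbers $s_1,s_2$ such that $V_*<s_1<s_2<MV_*$ on it. By (H3), the nonnegative function $g(x,V)-g(x,U)$ exceeds a positive constant on the translates of this ball, for large $n$. This contradicts Lemma \ref{ratio}, and \eqref{dec} follows.

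If $V\to0$, then for each $\e>0$ the function $V$ is a positive supersolution of $L_{c,a-\e}$ near $+\infty$. By (A2), $\lambda_\infty+\e+c^2/4\ge0$. Hence $c\ge c_\infty$ whenever there are two fronts, which proves (iii).

\emph{Step 4: the unfavorable case.} Let $\lambda_\infty>0$, so that $c_\infty=0$, and let $c>0$. For small $\e>0$, (A2) gives a positive solution $u$ of $L_{0,a+\e}u=0$ near $+\infty$. Proposition \ref{key}, with $U=\vp_c$ and $\theta=0$, yields
\[
\log\frac{\bar\vp_c(t)}{\bar\vp_c(T)}\ge\e\int_{\O_{T,t}}m-C .
\]
So $\vp_c$ is unbounded, and \eqref{k} excludes slow fronts. This proves (v).\qed

\subsubsection{Proof of Theorem \ref{T3}}

Part (i) was proved above. We write $\vp=\vp_c$.

\emph{Part (ii).} By \eqref{k}, a slow front can exist only if $\vp$ is bounded. Suppose that $\vp$ decays exponentially. For large $R$, let $W>0$ solve $L_{c,a-\e}W=0$ in $\O_{R,\infty}$ and vanish on $\Sigma_R$; it is slow by Lemma \ref{lin}(ii). Proposition \ref{key} with $U=\vp$ gives $\bar W(t)\le C_\e\,\bar\vp(t)e^{C\e t}$, where $C=|\omega|\sup m$ does not depend on $\e$. Thus $W$ is bounded if $\e$ is small. A small multiple of $W$ satisfies (B3), and the front above it is slow.

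\emph{Part (iii): necessity.} Let $U$ be a slow front, $H=\bar U/\bar\vp$, and $Z(t)=\int_s^t\bar U^p$ for a large $s$. By (H4) and (A1), $a-g(x,U)\asymp\bar U(x_1)^p$. Since $Z'=H^p\bar\vp^p$, inequality \eqref{two} gives, with $C$ independent of $s$,
\[
C^{-1}H(s)^p\,\bar\vp^p\,e^{Z/C}\le Z'\le C\,H(s)^p\,\bar\vp^p\,e^{CZ}\qquad\text{on }[s,\infty).
\]
Dividing the first inequality by $e^{Z/C}$ and integrating, we get
\[
H(s)^p\int_s^\infty\bar\vp^p\le C^2 ,
\]
which proves \eqref{test}. If $k(U)=\infty$, then $Z(\infty)=\infty$ by Corollary \ref{cor}, and the second inequality gives in the same way $H(s)^p\int_s^\infty\bar\vp^p\ge C^{-2}$. So every front with $k=\infty$ satisfies \eqref{max}, and its $p$-th power is not integrable near $+\infty$.

\emph{Injectivity.} Let $V<U$ be slow fronts with $k(U)=k(V)$. If this value is finite, then $U/V\to1$, contrary to \eqref{sep}. If it is infinite, then \eqref{max} and \eqref{sep} show that $U/V$ has a limit in $(1,\infty)$. By Corollary \ref{cor}, $g(x,V)-g(x,U)$ is integrable near $+\infty$. By (H4) this function is comparable to $V^p$, which is not integrable. This is a contradiction.

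\emph{Surjectivity.} Assume \eqref{test}, so that $\vp\to0$ by (A1), and let $0<k<\infty$. Take any $R$ so large that $\lambda(a,R)+c^2/4>0$ and $0<k\vp\le S$ in $\overline{\O_{R,\infty}}$. Put $q=g(x,k\vp)$, and let $W>0$ solve $L_{c,q}W=0$ in $\O_{R,\infty}$ with $W=0$ on $\Sigma_R$. It is slow, and $0\le a-q\le C\vp^p$ is integrable. By Corollary \ref{cor} we may normalize $W$ so that $W/\vp\to k$. The maximum principle for \eqref{eqh} then gives $W\le k\vp$. Hence $q\le g(x,W)$, and by (B3) the extension $W_{k,R}$ of $W$ by zero is a subsolution.

For large $K$ it lies below the supersolution $[k\vp+K\Psi]_S$. Since $\Psi/\vp\to0$, a front $U_k$ between them has $k(U_k)=k$, and $U_k\le S$. By Theorem \ref{T1}, $U_k$ increases with $k$. Its limit as $k\to\infty$ is a front $U_\infty$ with $k(U_\infty)=\infty$.\qed

\begin{remark}
Suppose that $\lambda(a,R)\ge0$ for some $R$. Step 4 with $\e=0$ shows that $\vp_c$ is bounded away from zero for every $c>0$. Under (H4) we get $c^\sharp=0$. So the conclusion of \cite[Theorem 1.3]{Vo} also holds, for instance, if $a\le\mu(y)$ near $+\infty$ with $\lambda_\mu=0$.
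\end{remark}

\subsection{Long time dynamics}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Let $M=\max\{S,\|u_0\|_\infty\}$. We compare $\tilde u$ with the monotone solutions of (A3). If $c<c^*$, then $\tilde u(1,\cdot)\ge\e\phi_*$ for small $\e$, and the solution starting from $\e\phi_*$ increases to a front. So in all cases $\liminf\tilde u\ge U_0$.

(i) The solution starting from $M$ decreases to a front or to $0$. If there is no continuum, this limit is $U_0$ by Theorem \ref{T1}.

(ii) For large $R$ and $K$ we have $u_0\le[K\Psi]_M$. The solution starting from this supersolution decreases to $0$ or to a fast front. By Step 1 above, the limit is $U_0$.

(iii) If $0<k'<k$, then $W_{k',R}\le u_0$ for large $R$. The solution starting from $W_{k',R}$ increases to a front $U$ with $k(U)\ge k'$, so $\liminf\tilde u\ge U_{k'}$. If $k<k''<\infty$, then $u_0\le[k''\vp_c+K\Psi]_M$ for large $R$ and $K$, and likewise $\limsup\tilde u\le U_{k''}$. Starting from $M$ also gives $\limsup\tilde u\le U_\infty$. Finally, by Theorems \ref{T1} and \ref{T3}, $k\mapsto U_k(x^0)$ maps $[0,\infty]$ increasingly onto an interval, for each $x^0$. It is therefore continuous. We let $k'$ and $k''$ tend to $k$ and use Dini's theorem.
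\end{proof}

\section{Further results and applications}

\subsection{Environments with a limit}

Suppose that $a(x_1,y)\to\mu(y)$ uniformly as $x_1\to+\infty$. Then $\lambda_\infty=\lambda_\mu$. Let $\phi>0$ be the principal Neumann eigenfunction of $-\Delta_y-\mu$, with $\int_\omega\phi^2=1$. If $\lambda_\mu\ge0$, then $c_\infty=0$, and under (H4) the results above cover every speed. Part (i) of the next theorem completes the case $\lambda_\mu<0$.

\begin{theorem}\label{T5}
Assume {\rm(H4)} and $a\to\mu$.
\begin{itemize}
\item[(i)] If $\lambda_\mu<0$, then $c_\infty=2\sqrt{-\lambda_\mu}$ and $c^\sharp=+\infty$. At $c=c_\infty$ there is a continuum of fronts if $\lambda(a,R)=\lambda_\mu$ for some $R$, and exactly one front otherwise.
\item[(ii)] If $\lambda_\mu=0$ and $x_1(a-\mu)\to\beta(y)$ uniformly, with $\beta$ bounded, then $c^\sharp=p\,\big(\int_\omega\beta\phi^2\big)^+$.
\end{itemize}
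\end{theorem}

\begin{proof}
(i) Let $c>0$. For large $R$ and small $\e$, the function $\e\phi(y)(1-e^{-c(x_1-R)})$ satisfies (B3) with $q=\mu+\lambda_\mu$. So there is a front that does not tend to $0$. It is slow, and therefore $c^\sharp=\infty$.

Now let $c=c_\infty$. We first claim that
\begin{equation}\label{slope}
\text{if $q\to\mu$ and $V>0$ solves $L_{c,q}V=0$ near $+\infty$, then $\partial_1\log V\to-c/2$.}
\end{equation}
Indeed, normalized translates of $e^{cx_1/2}V$ converge in $C^1_{loc}(\overline\O)$, along subsequences, to positive solutions $v$ of $\Delta v+(\mu+\lambda_\mu)v=0$ in $\O$. The computation in Lemma \ref{comp}, applied to this linear equation, shows that $(K\phi/v-1)^+$ is constant for all $K>0$. So $v$ is a multiple of $\phi$, and \eqref{slope} follows.

Suppose that $\lambda(a,R)=\lambda_\mu=-c^2/4$ for some $R$. If $c\ge c^*$, there is a continuum by Theorem \ref{T1}. If $c<c^*$, (A2) gives a positive solution $Z$ of $L_{c,a}Z=0$ near $+\infty$, and $Z\to0$ by \eqref{slope}. A front between $\phi_*$ and $[KZ]_S$ tends to $0$. Hence there are two fronts, and so a continuum.

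Conversely, let $V<U$ be fronts. By \eqref{dec}, $V\to0$, so $q=g(x,V)\to\mu$. By \eqref{slope} and (H4), $a-q\le Ce^{-2\eta x_1}$ for some $\eta>0$. With $w=1-e^{-\eta x_1}$,
\[
\frac{L_{c,a}(Vw)}{V}=w''+(c+2\partial_1\log V)\,w'+(a-q)w=\big(-\eta^2+o(1)\big)e^{-\eta x_1}<0
\]
near $+\infty$. By (A2), $\lambda(a,R)\ge\lambda_\mu$ for large $R$. The reverse inequality holds because $\lambda(a,R)\le\lambda_\infty$.

(ii) Let $c>0$ and $\sigma=c^{-1}\int_\omega\beta\phi^2$. The Neumann problem $\Delta_y\xi+\mu\xi=(c\sigma-\beta)\phi$ is solvable, since its right-hand side is orthogonal to $\phi$. The function $u=x_1^{-\sigma}(\phi+\xi/x_1)$ is positive near $+\infty$, is slow, and solves $L_{c,\tilde q}u=0$ with $\tilde q=\mu+\beta/x_1+O(x_1^{-2})$. Thus $\tilde q-a=o(1/x_1)$. Applying Proposition \ref{key} with $\theta=1$ to $u$ and $\vp_c$, in both orders, we get
\[
\log\bar\vp_c(t)=(-\sigma+o(1))\log t .
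\]
So \eqref{test} holds if $p\sigma>1$ and fails if $p\sigma<1$.
\end{proof}

\begin{remark}
Both cases of (i) occur. If $a=\mu(y)+\gamma/x_1^2$ near $+\infty$, Hardy's inequality shows that the front of speed $c_\infty$ is unique exactly when $\gamma>1/4$.
\end{remark}

\begin{remark}
Section 2.1 of \cite{Vo} considers a logistic example in which $a=\mu(y)$ outside a bounded set and $\lambda_\mu<0$. It is conjectured there that the front is unique and attracts the solutions of \eqref{par}. By Theorems \ref{T2}, \ref{T4} and \ref{T5}, with convergence understood locally in the moving frame, this is true for $c<2\sqrt{-\lambda_\mu}$ and false for $c\ge2\sqrt{-\lambda_\mu}$. On the line, non-uniqueness for large speeds goes back to \cite{BF}.
\end{remark}

\subsection{The exceptional speed}

For $c>c_\infty$, exponential decay of $\vp_c$ produces fronts whatever the nonlinearity. This fails at $c=c_\infty$.

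\begin{proposition}\label{P3}
There is a smooth bounded function $a(x_1)$ with $c^*=c_\infty=2$ and with the following properties at $c=2$. The linearized equation has a slow solution that decays exponentially. There is no front for $f=as-s^2$. There is a continuum of fronts for $f=as-s^6$.
\end{proposition}

\begin{proof}
We write $x$ for $x_1$. Let $\ell$ be a smooth function with
\[
\ell(x)=x\quad(x\le0),\qquad \ell(x)=x\Big(\frac12+\frac14\sin(10\log x)\Big)\quad(x\ge1).
\]
Put $a=1-\ell''-\ell'^2$ and $\vp=e^{\ell-x}$. Then $a$ is bounded and $L_{2,a}\vp=0$, so $c^*\le2$ by (A2). The function $\vp$ is slow, and $\vp\le e^{-x/4}$ for $x\ge1$. Moreover $\ell''\to0$, and $\ell'$ vanishes along a sequence tending to $+\infty$. So $a$ is arbitrarily close to $1$ on arbitrarily long and distant intervals. Hence $\lambda_\infty\le-1$ and $c_\infty=c^*=2$.

For $f=as-s^{1+p}$ and $U=\vp\,h(x)$, the equation becomes
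\[
(e^{2\ell}h')'=e^{2\ell}\vp^p\,h^{1+p}.
\]

Let $p=5$. Define $h$ on $[0,\infty)$ by $(e^{2\ell}h')'=e^{2\ell}\vp^5$ and $h(0)=h'(0)=0$. Since $e^{2\ell}\vp^5\le Ce^{x/4}$, we have $0\le h'\le Ce^{-x/4}$, so $h$ is bounded. If $\e^5\sup h^6\le1$, the extension of $\e\vp h$ by zero is a bounded subsolution. Thus a front exists, and Theorem \ref{T1} gives a continuum.

Let $p=1$, and suppose that a front exists. The solution of the parabolic problem starting from a large constant decreases to a front $U=\vp h$ that is independent of $y$. For $x\le0$ we have $e^{2\ell}h'=e^{2x}U'$, which tends to $0$ at $-\infty$. Therefore
\[
h'(x)=e^{-2\ell(x)}\int_{-\infty}^xe^{3\ell(s)-s}\,h(s)^2\,ds>0 .
\]
Let $s_n=\exp\big((\pi/2+2\pi n)/10\big)$ and $t_n=e^{\pi/10}s_n$. Then $\ell(s_n)=\frac34s_n$, $\ell(t_n)=\frac14t_n$ and $s_{n+1}=e^{\pi/5}s_n$. We keep only the integral over $(s_n,s_n+1)$ and integrate $h'$ over $(t_n,t_n+1)$. Since $\ell'$ is bounded and $e^{\pi/10}<3/2$, we get for large $n$
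\[
h(s_{n+1})\ge C^{-1}e^{\frac54s_n-\frac12t_n}\,h(s_n)^2\ge e^{s_n/2}\,h(s_n)^2 .
\]
As $h$ is increasing, it follows that $h(s_n)\to\infty$, and then that $\log h(s_n)\ge2^n/C$ for large $n$. But $U$ is bounded, so $\log h(s_n)\le s_n+C\le C'e^{n\pi/5}$. This is a contradiction because $e^{\pi/5}<2$.
\end{proof}

\section{Appendix}

Solutions belong to $W^{2,r}_{loc}$ for every $r<\infty$, hence to $C^1$, up to the lateral boundary. The same holds up to a section $\Sigma_R$ on which they agree with a $W^{2,r}$ function satisfying the Neumann condition; one subtracts this function and reflects across $\Sigma_R$. Sub- and supersolutions are locally Lipschitz up to the boundary. They satisfy the weak form of the inequality, with test functions that need not vanish on the lateral boundary.

\medskip
\noindent\textbf{(A1) Harnack inequality.} \emph{If $u>0$ solves $L_{c,q}u=0$ in $\O_{t-2,t+2}$, then $|\nabla\log u|\le C$ in $\O_{t-1,t+1}$, where $C$ depends only on $c$, $\|q\|_\infty$ and $\omega$.} This follows from the Harnack inequality up to a Neumann boundary \cite{BCN1} and $W^{2,r}$ estimates.

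\medskip
\noindent\textbf{(A2) Allegretto--Piepenbrink theorem.} \emph{The following are equivalent: $\lambda(q,R)+c^2/4\ge0$; $L_{c,q}$ has a positive supersolution in $\O_{R,\infty}$; $L_{c,q}$ has a positive solution in $\O_{R,\infty}$. If $R$ is finite, the solution can be chosen to vanish on $\Sigma_R$.}

We recall the proof. Multiplication by $e^{cx_1/2}$ reduces the statement to $c=0$. If $v$ is a positive supersolution, testing with $w^2/v$ shows that the quadratic form is nonnegative. Conversely, if the form is nonnegative, the principal eigenvalue in each $\O_{R,n}$ is positive, by strict monotonicity with respect to the domain. So there is a positive solution in $\O_{R,n}$ equal to $0$ on $\Sigma_R$ and to $1$ on $\Sigma_n$. We normalize it at a fixed point. By (A1) and the maximum principle in $\O_{R,R+1}$ these solutions are locally bounded, and a subsequence converges as $n\to\infty$. For $R=-\infty$ one uses $\O_{-n,n}$.

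\medskip
\noindent\textbf{(A3) Monotone methods} (see \cite{Sa}). \emph{Let $0\le u_-\le u_+$ be a bounded subsolution and a bounded supersolution in $\O$. The solutions of $u_t=\Delta u+c\,\partial_1u+f(x,u)$ starting from $u_-$ and $u_+$ are respectively nondecreasing and nonincreasing in time. They converge locally uniformly to stationary solutions lying between $u_-$ and $u_+$. In $\O_{-\infty,T}$ there is a stationary solution between $u_-$ and $u_+$ with any prescribed regular values on $\Sigma_T$ lying between them. A nonnegative solution is either zero or positive up to the lateral boundary.} We also use that maxima of subsolutions are subsolutions and that minima of supersolutions are supersolutions.

\end{document}
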